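# Arithmetic Macaulayfication and Gorensteinfication over an arbitrary field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $k$ is an arbitrary field and all schemes are quasi-projective over $k$. Varieties are integral. *Unmixed* means equidimensional without embedded points. Condition $(G_n)$ means Gorenstein at all points of codimension at most $n$.

An *arithmetic Macaulayfication* of a projective scheme $X$ is a proper birational morphism $\operatorname{Proj}S\to X$ with $S$ a Cohen–Macaulay (CM) standard graded $k$-algebra. Consider the condition
$$H^0(X,\mathcal O_X)=k,\qquad H^i(X,\mathcal O_X)=0\quad(0<i<\dim X).\tag{V}$$

### Known results

* Cutkosky and Hà [CH, 1.3–1.5] proved that (V) is necessary and sufficient for an arithmetic Macaulayfication to exist if $\operatorname{char}k=0$ and $X$ is nonsingular or has rational singularities. They proved that it is sufficient for every unmixed $X$. Hà and Trung [HT] gave effective bounds for the embeddings of a given blow-up.
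* Sufficiency rests on Kawasaki's ideals with CM Rees algebra [K1, K2]. These ideals in general also modify the CM locus.
* Česnavičius [C] constructed CM modifications that preserve the CM locus. His theorem does not control their cohomology or their Rees algebras.
* MacBrough [M], building on Brodmann [B], recently constructed modifications that are both normal and CM, in all dimensions.
* Gorenstein Rees algebras over non-CM rings are known in special cases. Goto and Iai [GI] treat certain rings of depth one. Iai [I] treats quasi-Gorenstein local rings with finite local cohomology.

### New results

**Theorem A.** *Let $X$ be an unmixed projective scheme of positive dimension.*

1. *If (V) holds, then $X$ has an arithmetic Macaulayfication $\operatorname{Proj}S\to X$ that is an isomorphism over the CM locus. If $X$ is normal, $S$ can also be taken normal.*
2. *If (V) holds and $X$ is normal, then $X$ has an arithmetic Macaulayfication with $\operatorname{Proj}S$ Gorenstein. If $X$ is also $(G_2)$, $S$ can also be taken normal.*
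3. *If $X$ is a normal CM variety that is pseudo-rational outside a finite set, then $X$ has an arithmetic Macaulayfication if and only if (V) holds.*

Part 3 extends the criterion of [CH] to all characteristics and to all isolated normal CM singularities, by a short duality argument. The substance is in parts 1 and 2, which come from the next two theorems.

**Theorem B.** *Let $X$ be a variety satisfying $(S_2)$. There is a nonzero ideal sheaf $\mathcal I$ whose Rees algebra $\bigoplus_{a\ge0}\mathcal I^a$ is Gorenstein if and only if $X$ is $(G_1)$. If $X$ is normal and $(G_2)$, the Rees algebra can be taken normal and Gorenstein.*

In particular, every normal local domain essentially of finite type over a field has a nonzero ideal with Gorenstein Rees algebra.

**Theorem C.** *Every unmixed scheme $X$ has an ideal sheaf whose zero set is exactly the non-CM locus and whose Rees algebra is CM. If $X$ is normal, the Rees algebra can also be taken normal.*

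The hypothesis $(G_2)$ cannot be dropped from Theorems A and B (Example 9). It can be dropped if one gives up control of cohomology.

**Theorem D.** *Every variety $X$ admits a projective birational morphism $Y\to X$, with $Y$ normal and Gorenstein, that is an isomorphism over the locus where $X$ is normal and Gorenstein.*

For varieties, this strengthens normal Macaulayfication. Its main interest is in positive characteristic and dimension at least four.

**Scope and credit.** The results of [K2, C, M] also cover mixed characteristic, which is not treated here. I do not give a criterion for arbitrary singularities. The use of elements annihilating local cohomology goes back to Faltings, Brodmann and Kawasaki. Taking a power of a boundary equation as one of these elements is an idea of [C]. I have not been able to compare proofs with [M]. The Cohen–Macaulay part of the construction may overlap with that paper, and no result from it is used.

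**Method.** We repeatedly blow up pencils whose members annihilate the higher part of the dualizing complex. After $n$ steps the non-CM locus is a union of $n$-dimensional fibres, so it is eventually empty. If the first pencil is anticanonical, the canonical sheaf becomes invertible and stays invertible.

## 2. Preliminaries

### Modifications

A projective birational morphism $f:Y\to X$ is *acyclic* if $Rf_*\mathcal O_Y=\mathcal O_X$.

Let $U\subset X$ be a dense open set. A projective birational morphism $f$ of unmixed schemes is a *$U$-modification* if it is an isomorphism over $U$ and there is an effective Cartier divisor $F$, disjoint from $f^{-1}U$, with $-F$ relatively ample. Examples are blow-ups with centre outside $U$, and normalization when $X$ is reduced and $U$ is normal.

A composite of $U$-modifications is again one: add a large multiple of the pullback of the first divisor to the second.

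### Duality

Fix an integer $d$. On a scheme $P$ with its normalized dualizing complex, put $D=R\mathcal Hom(-,\omega_P^\bullet)[-d]$. This functor commutes with finite pushforward. If $q$ is smooth of relative dimension $r$ and $L$ is a line bundle, then
$$D(q^*K\otimes L)\cong q^*DK\otimes\omega_q\otimes L^{-1}[r].\tag{2.1}$$

For a coherent sheaf $\mathcal F$ of dimension at most $d$, put
$$\mathcal F^\dagger=\mathcal H^0D\mathcal F,\qquad T\mathcal F=\tau_{\ge1}D\mathcal F,\qquad \Theta\mathcal F=DT\mathcal F .$$
Let $m\in\{1,2\}$. We include in condition $(S_m)$ that the support has pure dimension $d$. We use these standard consequences of local duality.

* $D\mathcal F$ lies in degrees $\ge d-\dim\mathcal F$.
* $\mathcal F$ is $(S_m)$ if and only if $\dim\mathcal H^jD\mathcal F\le d-j-m$ for all $j\ge1$.
* $\mathcal F^\dagger$ is $(S_2)$. The kernel of $\mathcal F\to\mathcal F^{\dagger\dagger}$ is the largest subsheaf of dimension $<d$, and the cokernel has dimension $\le d-2$.

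If $\mathcal F$ is $(S_m)$, then $\operatorname{Supp}\Theta\mathcal F$ is its non-CM locus, and the first two facts give
$$\dim\operatorname{Supp}\Theta\mathcal F\le d-m-1,\qquad D\tau_{\ge j}T\mathcal F\ \text{ lies in degrees}\ge m\quad(j\ge1).\tag{2.2}$$

Let $\mathcal F^{[1]}$ be the image of $\mathcal F\to\mathcal F^{\dagger\dagger}$, and let $\mathcal F^{[2]}=\mathcal F^{\dagger\dagger}$. Then $\mathcal F^{[m]}$ is $(S_m)$ and $(\mathcal F^{[m]})^\dagger=\mathcal F^\dagger$. If $\mathcal F$ is an algebra, so is $\mathcal F^{[m]}$; for $m=2$ it is the usual $(S_2)$-ification.

The functorial triangle $\Theta\mathcal F\to\mathcal F\to D(\mathcal F^\dagger)$ shows that $\mathcal H^0\Theta\mathcal F$ and $\mathcal H^1\Theta\mathcal F$ are the kernel and cokernel of $\mathcal F\to\mathcal F^{\dagger\dagger}$. Comparing with the triangle for $\mathcal F^{[m]}$ gives
$$\Theta(\mathcal F^{[m]})\cong\tau_{\ge m}\Theta\mathcal F.\tag{2.3}$$

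### Section rings

The following is the standard computation of Sancho de Salas and Lipman [L2].

**Lemma 1.** *Let $f:Y\to X$ be acyclic, with $Y$ CM of pure dimension $d$, and let $\mathcal L$ be $f$-ample. Suppose that $\mathcal R=\bigoplus_{a\ge0}f_*\mathcal L^a$ is generated in degree one and that*
$$R^if_*\mathcal L^a=R^if_*(\omega_Y\otimes\mathcal L^a)=0\qquad(i,a\ge1).$$
*Then $\mathcal R$ is CM. It is normal if $Y$ is normal, and Gorenstein if $\omega_Y\cong\mathcal L^{-1}$.*

*Proof.* Localize at a closed point of $X$, with maximal ideal $\mathfrak m$, and put $\mathfrak M=\mathfrak m+\mathcal R_+$. By hypothesis, $R\Gamma_{\mathcal R_+}(\mathcal R)$ vanishes in graded degrees $a\ge0$. In graded degree $a<0$ it is $R\Gamma(Y,\mathcal L^a)[-1]$.

Hence $H^i_{\mathfrak M}(\mathcal R)_a=0$ for $a\ge0$. For $a<0$, it is the Matlis dual of $H^{d+1-i}(Y,\omega_Y\otimes\mathcal L^{-a})$, which vanishes for $i\ne d+1$. So $\mathcal R$ is CM, with canonical module $\bigoplus_{b\ge1}H^0(Y,\omega_Y\otimes\mathcal L^b)$. If $\omega_Y\cong\mathcal L^{-1}$, this module is $\mathcal R(-1)$. Section rings on normal schemes are normal. ∎

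Conversely, if an ideal of positive height has CM Rees algebra, then its blow-up is acyclic [L2, Theorem 4.1].

## 3. Blowing up pencils

Let $Y$ be an $(S_m)$ scheme of pure dimension $d$, integral if $m=2$. Let $Y\to P$ be a finite morphism. We identify sheaves on $Y$ with their direct images on $P$. Let $\mathcal M=\mathcal O_Y$; if $m=2$, we also allow $\mathcal M=\omega_Y$.

Let $L_1,L_2$ be line bundles on $P$, and consider $\mathcal O_Y$-linear maps
$$x:\mathcal M\to\mathcal O_Y\otimes L_1,\qquad y:\mathcal M\to\mathcal O_Y\otimes L_2.$$
Write $Z(x)\subset Y$ for the closed set where $x$ is not an isomorphism. Call $x$ *null* if $T(x)=0$ in the derived category of $P$. Call $(x,y)$ a *pencil* if both maps are null, $Z(y)$ is nowhere dense, and $\Delta=Z(x)\cap Z(y)$ has codimension at least two.

Given a pencil, let
$$q:P'=\operatorname{Proj}\operatorname{Sym}(L_1^{-1}\oplus L_2^{-1})\to P,$$
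with coordinates $u\in H^0(q^*L_1(1))$ and $v\in H^0(q^*L_2(1))$. Put $\mathcal N=q^*(L_1\otimes L_2)(1)$, so that $\omega_q\otimes\mathcal N=\mathcal O(-1)$. Define an algebra $\mathcal B$ by
$$0\to q^*\mathcal M\otimes\mathcal N^{-1}\xrightarrow{\ xv-yu\ }q^*\mathcal O_Y\to\mathcal B\to0.\tag{3.1}$$
The first map is injective because it is injective at the associated points of its source.

The morphism $\operatorname{Spec}\mathcal B\to Y$ is an isomorphism outside $\Delta$, and the preimage of $\Delta$ has dimension less than $d$. Hence
$$Y'=\operatorname{Spec}\mathcal B^{[m]}$$
is $(S_m)$, finite over $P'$, and integral if $Y$ is. The morphism $g:Y'\to Y$ is projective and birational, and is an isomorphism outside $\Delta$.

If $\mathcal M=\mathcal O_Y$, then on $Y'$ we have $(x,y)=e\cdot(u,v)$ for a section $e$ of $\mathcal O(-1)$. In this case the divisor of $e$ makes $g$ a $(Y\setminus\Delta)$-modification.

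**Proposition 2.**

(a) *On $P'$ there is an isomorphism*
$$\Theta\mathcal O_{Y'}\cong\Big(q^*\tau_{\ge m}\big((\Theta\mathcal M)[1]\big)\otimes\mathcal N^{-1}\Big)\oplus q^*D\tau_{\ge2}D\Theta\mathcal O_Y .$$

(b) *Put $\mathcal C=q^*\mathcal H^m(\Theta\mathcal M)\otimes\mathcal N^{-1}$. If $m=1$, the map $\mathcal B\to\mathcal O_{Y'}$ is surjective with kernel $\mathcal C$. If $m=2$, it is injective with cokernel $\mathcal C$. In both cases $g$ is acyclic.*

(c) *If $m=2$ and $\mathcal M^\dagger$ is invertible on $Y$, then $\omega_{Y'}\cong (g^*\mathcal M^\dagger)(-1)$.*

(d) *Suppose that $m=2$ and $Y$ is normal. Suppose that at every codimension two point $\xi$ of $Y$ lying in $\Delta$, the scheme $Y$ is regular and $x\notin\mathfrak m_\xi^2$ in local trivializations. Then $Y'$ is normal.*

*Proof.* By (2.1) and (3.1), $D\mathcal B$ is the cone of a map
$$\phi:q^*D\mathcal O_Y\otimes\omega_q\to q^*D\mathcal M\otimes\omega_q\otimes\mathcal N$$
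between complexes in degrees $\ge0$. This map is a difference of two maps, which factor through twists of $q^*D(x)$ and $q^*D(y)$ respectively. Since $x$ and $y$ are null, $\tau_{\ge1}\phi=0$.

The $3\times3$ lemma gives a triangle
$$\operatorname{Cone}(\mathcal H^0\phi)\to\operatorname{Cone}(\phi)\to\operatorname{Cone}(\tau_{\ge1}\phi).$$
Here we use that $\tau_{\ge1}\phi$ is the only map between the truncations compatible with $\phi$. The first term lies in degrees $\le0$, and the third is the cone of a zero map. Therefore
$$T\mathcal B\cong(q^*T\mathcal M\otimes\omega_q\otimes\mathcal N)\oplus(q^*\tau_{\ge2}T\mathcal O_Y\otimes\omega_q)[1].$$
Dualizing gives
$$\Theta\mathcal B\cong(q^*\Theta\mathcal M\otimes\mathcal N^{-1})[1]\oplus q^*D\tau_{\ge2}T\mathcal O_Y.$$
Part (a) now follows from (2.3).

By (2.2), the only cohomology of $\Theta\mathcal B$ in degrees below $m$ is $\mathcal C$, in degree $m-1$. This gives the kernel and cokernel in (b). Since $Rq_*\mathcal N^{-1}=0$, we obtain $Rq_*\mathcal O_{Y'}=Rq_*\mathcal B=\mathcal O_Y$.

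For (c), the cone of $\phi$ gives an exact sequence
$$q^*\mathcal M^\dagger(-1)\to\mathcal B^\dagger=\omega_{Y'}\to q^*\mathcal H^1(D\mathcal O_Y)\otimes\omega_q .$$
The last term has dimension at most $(d-3)+1$. So the induced map $(g^*\mathcal M^\dagger)(-1)\to\omega_{Y'}$ is surjective in codimension one. Both sheaves are $(S_2)$ of rank one, so it is an isomorphism.

For (d), it suffices to prove that $Y'$ is regular at a codimension one point over $\Delta$. By dimension, such a point lies over the generic point of the $\mathbb P^1$ above a codimension two point $\xi$ of $Y$. There the local ring of $\operatorname{Spec}\mathcal B$ is
$$\mathcal O_{Y,\xi}[t]_{\mathfrak m_\xi[t]}/(x-ty).$$
The class of $x-ty$ in $(\mathfrak m_\xi/\mathfrak m_\xi^2)\otimes k(\xi)(t)$ is nonzero. So this ring is regular, and $Y'$ agrees with $\operatorname{Spec}\mathcal B$ there. ∎

A *tower* over $X$ is obtained by starting with $Y_0=P_0=X$ and repeating this construction. We allow $\mathcal M=\omega$ only at the first step. We get finite morphisms $Y_n\to P_n$, where $\pi_n:P_n\to X$ is an iterated $\mathbb P^1$-bundle carrying line bundles $\mathcal N_1,\dots,\mathcal N_n$.

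**Proposition 3.** *In a tower, $\Theta\mathcal O_{Y_n}$ is a finite direct sum of complexes*
$$\pi_n^*K\otimes\mathcal N_1^{-\epsilon_1}\otimes\cdots\otimes\mathcal N_n^{-\epsilon_n},\qquad K\in D^b_{\rm coh}(X),\quad\epsilon_i\in\{0,1\}.$$
*Its support is $\pi_n^{-1}(B_n)$ for a closed set $B_n\subset X$. If $n\ge d-m$, then $Y_n$ is CM.*

*Proof.* For $n=0$ every complex has this form, including $\Theta\omega_X$. Shifts and truncations take a complex $\pi_n^*K\otimes L$ to one of the form $\pi_n^*K'\otimes L$. By (2.1), so does $D\tau_{\ge2}D$. The first assertion follows by induction from Proposition 2(a), and it implies the second.

If $B_n$ is nonempty, (2.2) gives $n\le\dim\pi_n^{-1}(B_n)\le d-m-1$. ∎

## 4. Existence of pencils

We need a weak Bertini theorem over any field. The use of $p$-th powers in its proof follows Poonen [P].

**Lemma 4.** *Let $Q\subset\mathbb P^N$ be locally closed and let $\mathcal F$ be a line bundle on $Q$. Let $M\subset\bigoplus_eH^0(Q,\mathcal F(e))$ be a graded $k[t_0,\dots,t_N]$-submodule whose homogeneous elements have no common zero. Let $\Sigma\subset Q$ be finite, and let $W\subset Q$ be a regular locally closed subscheme. Then some homogeneous $x\in M$ vanishes at no point of $\Sigma$ and has order at most one along every prime divisor of $W$.*

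*Proof.* Some finite-dimensional subspace of some $M_e$ generates $\mathcal F(e)$. Its product with the linear forms embeds $Q$. In characteristic zero, apply Bertini's theorem.

Suppose the characteristic is $p>0$. Discard isolated points of $W$. Shrink $W$ so that $\Omega_{W/k}$ is locally free, adding the generic points of the lost divisors to $\Sigma$. By specializing and adding points, assume that $\Sigma$ consists of closed points and meets every component of $W$. In all large degrees, elements of $M$ and forms can be prescribed arbitrarily on a given finite subscheme of $Q$.

Choose a homogeneous $s\in M$ vanishing nowhere on $\Sigma$. If $a\in M$ has degree $\deg s+pe$, then $a/s$ is a section of $\mathcal O(pe)$ on $W\setminus V(s)$. Its differential is well defined, because the transition functions are $p$-th powers. By prescribing values and first-order jets at finitely many points, choose $a$ so that:

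* $a$ and $s$ vanish on no common prime divisor of $W$;
* $d(a/s)$ is nonzero on every component of $W$.

Call a prime divisor of $W$ *bad* if $s$ or $d(a/s)$ vanishes along it. There are finitely many. On each, choose a closed point where $a$ and $s$ do not both vanish, and add it to $\Sigma$.

Choose a form $c$ of positive degree, nonzero on every component of $W$, that vanishes at exactly those points of $\Sigma$ where $a\neq0$. After replacing $c$ by a power, choose a form $b$ of degree $\deg c-e$ that vanishes at no point of $\Sigma$ and on no prime divisor of $W$ contained in $V(c)$. Put
$$x=ab^p+sc^p.$$

Then $x$ vanishes nowhere on $\Sigma$. Suppose $x$ vanishes on a prime divisor $\Gamma$ of $W$. Then $\Gamma$ is not bad. Also $b$ does not vanish on $\Gamma$, since otherwise $c$ would too. So $d(x/s)=b^p\,d(a/s)$ does not vanish along $\Gamma$, and $x$ has order one there. ∎

Return to the setting of Section 3, and note the following.

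(N) *If a section $a$ on $Y$ of a line bundle from $P$ vanishes on the non-CM locus, then $a^rx$ is null for every $x$ and all large $r$.*

Indeed, a power of $a$ kills the cohomology sheaves of $T\mathcal O_Y$, which lie in degrees $1,\dots,d$. A composite of $d$ maps between such complexes, each zero on cohomology, is zero by successive truncation.

**Lemma 5.** *Let $h:Y\to Q$ be projective and birational, with $h=\mathrm{id}$ if $\mathcal M=\omega_Y$. Let $A$ be very ample on $Q$, with $h^*A$ pulled back from $P$. Let $B\subset Q$ be closed. Suppose that $h^{-1}B$ has codimension at least two, and that outside it $Y$ is CM and $\mathcal M$ is invertible.*

(a) *There is a null map $y:\mathcal M\to h^*A^{e}$ such that $Z(y)$ is nowhere dense and $h$ is an isomorphism over the images of the generic points of the divisorial components of $Z(y)$.*

(b) *Let $y$ be a null map with these two properties, with any $L_2$. Then there is $x:\mathcal M\to h^*A^{e'}$ such that $(x,y)$ is a pencil. If $m=2$, $Y$ is normal and $h^{-1}B$ has codimension at least three, then $x$ can be chosen so that $Y'$ is normal.*

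*Proof.* The null maps $\mathcal M\to h^*A^e$ that are pulled back from $Q$ form a graded module. By (N), they have no common zero on $Q\setminus B$. So Lemma 4 applies on $Q\setminus B$. Let $Q^\circ$ be the largest open set over which $h$ is an isomorphism.

For (a), let $\Sigma$ consist of the images of the generic points of $Y$ and of the finitely many codimension one points outside $h^{-1}Q^\circ$.

For (b), let $W_0$ be the reduced union of the divisorial components of $Z(y)$. Let $\Sigma$ consist of the images of its generic points. Then $\Delta$ has codimension at least two.

In the normal case, also choose a regular dense open set $W\subset W_0$ contained in $Y_{\rm reg}\cap h^{-1}(Q^\circ\setminus B)$, and view it inside $Q$. Finitely many codimension two points of $Y$ lie in $W_0\setminus W$. Their images lie outside $B$; add them to $\Sigma$, and choose $x$ by Lemma 4.

Let $\xi\in\Delta$ have codimension two. Near $\xi$ the sheaf $\mathcal M$ is invertible, so $\xi\in W_0$. By the choice of $\Sigma$, we have $\xi\in W$. Then $x$ has order one on $W$ at $\xi$, so $x\notin\mathfrak m_\xi^2$. Apply Proposition 2(d). ∎

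## 5. Proof of Theorem B

Suppose the Rees algebra is Gorenstein. Then the blow-up is Gorenstein and acyclic. Over a codimension one point of $X$ it is also finite, hence an isomorphism. So $X$ is $(G_1)$.

Conversely, let $X$ be $(G_1)$ of dimension $d$. If $d\le1$, take $\mathcal I=\mathcal O_X$. Otherwise fix a very ample $A$ on $X$. Build a tower with $m=2$ and $n=\max(1,d-2)$ steps, using Lemma 5 with $Q=X$:

* At the first step, take $\mathcal M=\omega_X$ and let $B$ be the non-Gorenstein locus.
* At each later step, take $\mathcal M=\mathcal O_{Y_i}$ and $B=B_i$. The preimage of $B_i$ has codimension at least three by (2.2).

Then $f:Y=Y_n\to X$ is acyclic and $Y$ is CM. If $X$ is normal and $(G_2)$, every $Y_i$ can be taken normal.

Let $\mathcal L$ be the pullback to $Y$ of the product of the $n$ tautological bundles $\mathcal O(1)$. Since $\omega_X^\dagger=\mathcal O_X$, repeated use of Proposition 2(c) gives
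$$\omega_Y\cong\mathcal L^{-1}.$$

We check the hypotheses of Lemma 1. They are local on $X$, so assume that $X$ is affine and $A$ is trivial. Then $P_i=X\times(\mathbb P^1)^i$, and $\mathcal N_j$ is the tautological bundle of the $j$-th factor. Write $\mathcal F\langle a\rangle=\mathcal F(a,\dots,a)$. In particular $\mathcal L=\mathcal O_Y\langle1\rangle$ is ample.

Call a coherent sheaf $\mathcal F$ on $P_i$ *good* if:

* $H^j(\mathcal F\langle a\rangle)=0$ for $j>0$ and $a\ge0$;
* $H^0(\mathcal F\langle a\rangle)\otimes H^0(\mathcal O_{P_i}\langle1\rangle)\to H^0(\mathcal F\langle a+1\rangle)$ is surjective for $a\ge1$.

Every coherent sheaf on $P_0$ is good. By the Künneth formula, if $\mathcal F$ is good then so are $q^*\mathcal F$ and $q^*\mathcal F\otimes\mathcal N^{-1}$. Extensions of good sheaves are good, as are cokernels of injections between good sheaves.

By Proposition 3, the sheaf $\mathcal C$ at each step is therefore good. By induction, (3.1) shows that each $\mathcal B$ is good, and Proposition 2(b) shows that each $\mathcal O_{Y_i}$ is good.

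Hence $\mathcal R=\bigoplus f_*\mathcal L^a$ is generated in degree one, and $R^jf_*\mathcal L^a=0$ for $j>0$ and $a\ge0$. Since $\omega_Y\otimes\mathcal L^a\cong\mathcal L^{a-1}$, Lemma 1 applies. So $\mathcal R$ is Gorenstein, and it is normal if $Y$ is.

On the whole of $X$, the sheaf $\mathcal R_1$ is torsion-free of rank one. So $\mathcal R_1\cong\mathcal I\otimes A^e$ for some nonzero ideal $\mathcal I$ and some $e$. As $\mathcal R$ is torsion-free and generated in degree one, $\mathcal R\cong\bigoplus\mathcal I^a\otimes A^{ae}$. This is locally isomorphic to the Rees algebra of $\mathcal I$. ∎

## 6. Proof of Theorem C

We first turn a closed set into a divisor without changing cohomology. For normal surfaces, the next lemma is related to the existence of $p_g$-ideals [OWY].

**Lemma 6.** *Let $X$ be unmixed and let $H\subset X$ be an effective Cartier divisor. Let $J\subset\mathcal O_X$ be an ideal whose zero set $Z$ is a nowhere dense subset of $H$. Put $I=\mathcal O_X(-H)+J^N$. For all large $N$ the following hold.*

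(a) *The blow-up of $I$ is acyclic.*

(b) *Suppose $X$ is normal and $H$ is reduced. Then the normalized blow-up $f:Y\to X$ of $I$ is acyclic. Write $I\mathcal O_Y=\mathcal O_Y(-E)$. The effective Cartier divisor $\widetilde H=f^*H-E$ is the relative normalization $H'$ of $\operatorname{Bl}_JH$ in $H\setminus Z$, and $\mathcal O(-E)|_{\widetilde H}=J^N\mathcal O_{H'}$.*

*Proof.* We may assume $X=\operatorname{Spec}R$ and $H=V(x)$. Put $\bar R=R/xR$.

By Artin–Rees, for large $N$ we have $J^{Na}\cap xR\subset xJ^{N(a-1)}$ for all $a\ge1$. Since $I^a=xI^{a-1}+J^{Na}$, the sequences
$$0\to I^{a-1}\xrightarrow{x}I^a\to J^{Na}\bar R\to0\qquad(a\ge1)\tag{6.1}$$
are exact. So the section $x$ of $\mathcal O(1)$ cuts out $\operatorname{Bl}_JH$ in $\operatorname{Bl}_IX$.

(a) For large $N$, we have $J^{Na}\bar R=R\Gamma(\operatorname{Bl}_JH,J^{Na}\mathcal O)$ for all $a\ge1$. The map $I^a\to R\Gamma(\operatorname{Bl}_IX,\mathcal O(a))$ is an isomorphism for large $a$. By (6.1) and descending induction, it is an isomorphism for all $a\ge0$.

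(b) The divisor $\widetilde H$ is unmixed and finite over $\operatorname{Bl}_JH$. By dimension, none of its components lies over $Z$. So it is reduced, and there is a finite birational morphism $H'\to\widetilde H$. Put $F_j=H^0(H',J^j\mathcal O_{H'})$. We claim that for large $N$ the composite
$$H^0(Y,\mathcal O(a))\to H^0(\widetilde H,\mathcal O(a))\hookrightarrow F_{Na}\tag{6.2}$$
is surjective for every $a\ge1$.

The ring $\bigoplus F_jt^j$ is finite over $\bar R[Jt]$, and a power of $J$ kills $F_0/\bar R$. So there is $c$ with $F_c\subset\bar R$ and $F_j=J^{j-c}F_c$ for $j\ge c$. Lift finitely many generators of $F_c$ to $R$. By integrality, each lift $z$ satisfies an equation
$$z^r+a_1z^{r-1}+\dots+a_r=xw,\qquad a_i\in J^{ci},\quad w\in R.$$

Take $N\ge rc$ for all these equations, and let $b\in J^{N-c}$. Then $a_ib^i\in I^i$ and $xwb^r\in xJ^{N(r-1)}\subset I^r$. Multiplying the equation by $b^r$ shows that $bz$ is integral over $I$. As $Y$ is normal, $bz\in H^0(Y,\mathcal O(1))$. This proves the claim for $a=1$. The general case follows from $F_{Na}=J^{N(a-1)}F_N$.

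Both maps in (6.2) are thus surjective. Since $\mathcal O(1)$ is ample, $\widetilde H=H'$. The scheme $H'$ does not depend on $N$, so for large $N$ we have $H^i(\widetilde H,\mathcal O(a))=0$ for $i,a\ge1$.

It follows that $H^i(Y,\mathcal O(a-1))\to H^i(Y,\mathcal O(a))$ is injective for $i,a\ge1$. Serre vanishing now gives $H^i(Y,\mathcal O_Y)=0$ for $i>0$. Normality of $R$ gives $H^0(Y,\mathcal O_Y)=R$. ∎

*Proof of Theorem C.* Let $Z$ be the non-CM locus and $U=X\setminus Z$. Then $Z$ has codimension at least two. Take $m=1$ in general. For the assertion about normal $X$, assume $X$ connected and take $m=2$.

Apply Lemma 4 on $U$ to the forms vanishing on $Z$. This gives an effective Cartier divisor $H\supset Z$. In the normal case, taking $W=X_{\rm reg}$ makes $H$ reduced.

Lemma 6 gives an acyclic $U$-modification $X'\to X$, with $X'$ normal in the normal case. Its exceptional Cartier divisor $E$ is supported on the whole preimage of $Z$.

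Build a tower over $X'$ with $\mathcal M=\mathcal O$. At each step, let $y$ be a high power of the equation of the pullback of $E$. Choose $x$ by Lemma 5(b), with $h=\mathrm{id}$, with $A$ pulled back from a sufficiently ample bundle on $P_i$, and with $B$ the non-CM locus. Each step is a $U$-modification. So the non-CM locus stays over $E$, and (N) shows that $y$ is null.

By Propositions 2 and 3, we reach an acyclic $U$-modification $f:Y\to X$ with $Y$ CM, and normal in the normal case. Its divisor $F$ has support $f^{-1}Z$. For large $r$, the bundle $\mathcal L=\mathcal O_Y(-rF)$ satisfies the hypotheses of Lemma 1. The ideal $f_*\mathcal L\subset\mathcal O_X$ has zero set $Z$, and its Rees algebra is $\bigoplus f_*\mathcal L^a$. ∎

## 7. Proof of Theorem D

We must first achieve $(G_2)$. Resolving the codimension two points of $X$ is not enough, because new singular points of codimension two can appear over points of higher codimension. We handle these by induction on dimension, using the following classical fact.

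**Lemma 7.** *Let $Y_1\to X$ be a projective birational morphism of normal varieties. Let $\widetilde H\subset Y_1$ be an effective Cartier divisor whose normal bundle is ample over $X$. Then $Y_1\to X$ factors through a birational morphism $\varphi:Y_1\to Y$, with $Y$ normal and projective over $X$, such that $\varphi$ is an isomorphism over a neighbourhood of $\bar H=\varphi(\widetilde H)$ and $\bar H$ is ample over $X$.*

*Proof.* Work over an affine open subset of $X$. For large $a$, the maps $H^1(\mathcal O((a-1)\widetilde H))\to H^1(\mathcal O(a\widetilde H))$ are surjective. These modules are Noetherian, so the maps are eventually bijective. Then all sections of $\mathcal O_{\widetilde H}(a\widetilde H)$ lift, and $\mathcal O(a\widetilde H)$ is generated by sections.

Let $\varphi$ be the associated morphism over $X$ with connected fibres. A contracted curve has degree zero on $\widetilde H$, so it is disjoint from $\widetilde H$. Thus the fibres meeting $\widetilde H$ are points, and Zariski's main theorem applies. ∎

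**Proposition 8.** *Let $X$ be normal of pure dimension $d$, and let $U\subset X$ be dense and open. There is a normal $U$-modification $Y\to X$ that is regular at all its points of codimension at most two not lying over $U$.*

*Proof.* We use induction on $d$, and may assume $X$ connected.

*Step 1: codimension two points of $X$.* An excellent normal local ring of dimension two is resolved by finitely many normalized blow-ups of closed points [L1]. Apply this at the finitely many singular codimension two points of $X$ outside $U$, blowing up the closures of the centres. We get a normal $U$-modification $g:X_1\to X$, with divisor $F_1$, that is regular over all points of codimension at most two outside $U$. This settles $d\le2$.

*Step 2: a hypersurface.* Choose a Cartier divisor $A$ on $X$ with $g^*A-F_1$ ample. By Bertini's theorem ([S] for infinite $k$, [P] for finite $k$), there is an effective divisor $H\sim e(g^*A-F_1)$, with $e>0$, that is regular on $(X_1)_{\rm reg}$ and avoids any given finite set of points.

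Let $H$ avoid the generic points of the $g$-exceptional divisors, of $\operatorname{Sing}X_1$, and of the supports of the sheaves $\mathcal H^jT\mathcal O_{X_1}$. Then $H$ is $(R_1)$ and $(S_2)$, hence normal. Since $H$ contains no exceptional divisor, $H\to X$ has finite fibres over points of codimension at most two.

So there is a closed set $Z\subset X\setminus U$, of codimension at least three, with the following property. Over $V=X\setminus Z$, the morphism $H\to X$ is finite and $X_1$ is regular outside $g^{-1}U$. The open set $H_V=H\cap g^{-1}V$ is dense in $H$.

*Step 3: improving the hypersurface.* Let $H\to H_0\to X$ be the Stein factorization. The first map is an isomorphism over $V$. By [RG, Corollary 5.7.12], it is dominated by a blow-up of $H_0$ with centre outside $H_V$. Follow this by the blow-up of the complement of $H_V$, by normalization, and by the $H_V$-modification given by induction. We get $\rho:H'\to H$ such that:

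* $H'$ is normal, and regular at its points of codimension at most two over $Z$;
* there is an effective Cartier divisor $F$ on $H'$, with support the preimage of $Z$, such that $-F$ is ample over $H_0$, and hence over $X$.

Replace $F$ by a multiple. Then $H'=\operatorname{Bl}_JH$ and $J\mathcal O_{H'}=\mathcal O(-F)$ for an ideal $J\subset\mathcal O_{X_1}$ with zero set $H\cap g^{-1}Z$.

*Step 4: extending.* Lemma 6(b) gives a normalized blow-up $Y_1\to X_1$ containing $\widetilde H\cong H'$ as a Cartier divisor. Its normal bundle is $\rho^*\mathcal O_H(H)\otimes\mathcal O(-NF)$, which is ample over $X$. Let $\varphi:Y_1\to Y$ and $\bar H\cong H'$ be as in Lemma 7. Over $V$ we have $Y=Y_1=X_1$.

Omitting pullbacks, the effective divisor $eF_1+E$ on $Y_1$ is linearly equivalent to $\varphi^*(eA-\bar H)$. Since $\varphi_*\mathcal O_{Y_1}=\mathcal O_Y$, it descends to $Y$. This shows that $Y\to X$ is a $U$-modification.

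*Step 5: regularity.* As $Y$ is normal, it remains to consider a codimension two point $\zeta\in Y$ over $Z$. Its closure $\Gamma$ has dimension $d-2>\dim Z$. So $\Gamma$ has positive-dimensional fibres over $X$, and it meets the relatively ample divisor $\bar H$.

A generic point $\eta$ of $\Gamma\cap\bar H$ has codimension at most two in $\bar H$ and lies over $Z$. Thus the Cartier divisor $\bar H$ is regular at $\eta$. So $Y$ is regular at $\eta$, and therefore at $\zeta$. ∎

*Proof of Theorem D.* Let $U$ be the normal Gorenstein locus. Blow up a fractional ideal isomorphic to $\omega_X$, then blow up the complement of $U$, normalize, and apply Proposition 8. None of these operations changes $U$. We may therefore assume that:

* $X$ is normal and $(G_2)$;
* $X\setminus U$ is the support of an effective Cartier divisor $E$;
* there is a line bundle $\mathcal K$ on $X$ with $\omega_X|_U\cong\mathcal K|_U$.

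For large $r$, the last isomorphism extends to a map $y:\omega_X\to\mathcal K(rE)$ with $Z(y)\subset E$. By (N), it is null after increasing $r$.

Apply Lemma 5(b) with $m=2$, $h=\mathrm{id}$ and $B$ the non-Gorenstein locus. This gives the first step $Y_1\to X$ of a tower. It is an isomorphism over $U$, and $Y_1$ is normal. By Proposition 2(c), $\omega_{Y_1}$ is invertible.

Continue the tower as in the proof of Theorem C. Each step is an isomorphism over $U$, and preserves both normality and invertibility of the canonical sheaf. By Proposition 3 we reach a CM variety, which is then normal and Gorenstein. ∎

## 8. Proof of Theorem A, and sharpness

Let $Y$ be a CM projective scheme of pure positive dimension satisfying (V). The section ring of a sufficiently ample line bundle on $Y$ is standard graded and CM [CH, Lemma 1.1]. It is normal if $Y$ is normal. Acyclic morphisms preserve (V). So part 1 follows by blowing up the ideal of Theorem C, and part 2 by blowing up the ideal of Theorem B.

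In part 3, only necessity remains. Let $Y\to X$ be an arithmetic Macaulayfication, let $Y^\nu$ be the normalization of $Y$, and let $h:Y^\nu\to X$ be the induced morphism. The injective trace map $h_*\omega_{Y^\nu}\to\omega_X$ is an isomorphism at pseudo-rational points, and regular points are pseudo-rational [LT]. So its cokernel has finite support. Hence
$$H^{d-i}(X,h_*\omega_{Y^\nu})\to H^{d-i}(X,\omega_X)$$
is surjective for $i<d=\dim X$.

Since $X$ is CM, this map factors through $\mathbb H^{-i}(Y^\nu,\omega^\bullet_{Y^\nu})$. By duality, $H^i(X,\mathcal O_X)\to H^i(Y^\nu,\mathcal O_{Y^\nu})$ is injective for $i<d$. This last map factors through $H^i(Y,\mathcal O_Y)$, and $Y$ satisfies (V) by [CH, Lemma 1.1]. So $X$ satisfies (V). ∎

**Example 9.** Let $C$ be a smooth complex projective curve of genus $g\ge2$, embedded by a complete linear system of degree at least $2g+1$. The projective cone $X$ over $C$ is normal, satisfies (V), and has $H^2(X,\mathcal O_X)=0$. We show that there is no projective birational $f:Y\to X$ with $Y$ normal and Gorenstein and $H^1(Y,\mathcal O_Y)=0$. Hence $(G_2)$ cannot be omitted from the normality assertions of Theorem A(2) or Theorem B.

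Suppose such an $f$ exists. The Leray spectral sequence gives $R^1f_*\mathcal O_Y=0$. Let $\sigma:\widetilde Y\to Y$ be a resolution dominating the blow-up of the vertex. Identify $C$ with the strict transform of the exceptional curve of that blow-up. Then
$$f_*R^1\sigma_*\mathcal O_{\widetilde Y}=R^1(f\sigma)_*\mathcal O_{\widetilde Y}$$
has length $\sum_{j\ge0}h^1(C,\mathcal O_C(j))=g$.

If $\sigma(C)$ were a curve, then $R^1f_*\mathcal O_Y$ would surject onto $H^1(C,\mathcal O_C)\neq0$. So $\sigma(C)$ is a point $z$. The surjection $(R^1\sigma_*\mathcal O_{\widetilde Y})_z\to H^1(C,\mathcal O_C)$ is an isomorphism by length, so this module is $k(z)^g$.

By duality, $(\omega_Y/\sigma_*\omega_{\widetilde Y})_z\cong k(z)^g$. This module is cyclic because $Y$ is Gorenstein, which contradicts $g\ge2$.
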